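\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Ro}{\mathfrak R}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}

\begin{document}

\title{The sizes of rotation classes of partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{poset; rotation; Seidel switch; cocycle; antichain; rigid poset}

\begin{abstract}
Pach, Pinsker, Pongr\'acz and Szab\'o characterized rotation-equivalence of posets by three-element subsets, bounded the size of an equivalence class on $n$ points by $2^n$, and asked for the smallest, the largest and the possible sizes. We refine their characterization and use it to attack this problem. A class has between $n(n+1)/2$ and $2^n-1$ members. It contains at least $\lfloor n/2\rfloor+1$ non-isomorphic posets, with equality only for the class of a chain. The largest number of non-isomorphic members has order $2^n/n$, and we determine it asymptotically. Finally, for large $n$, every integer between $(1/2+\varepsilon)n^2$ and $2^{(1-\varepsilon)n}$ is the size of a class, whether or not isomorphic posets are identified.
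\end{abstract}

\maketitle

\section{From switching classes to rotation classes}

The switch of van Lint and Seidel \cite{LS} divides the graphs on $n$ given vertices into classes of size $2^{n-1}$. Two graphs lie in the same class iff every triple of vertices spans the same number of edges modulo $2$ in both; see \cite{Sei}. The corresponding operation on posets is the \emph{rotation}. It emerged from the classification of the reducts of the random poset \cite{reducts}, and was studied by Pach, Pinsker, Pongr\'acz and Szab\'o \cite{PPPS}. On finite posets it generates the same equivalence relation as the (min,\,max)-equivalence which Bondarenko \cite{Bon} introduced for the study of Tits forms. The central result on finite posets in \cite{PPPS} is the following (Theorem~3.14 and Corollary~3.11; we use the numbering of the arXiv version).

\begin{theorem}[from \cite{PPPS}]\label{old}
Two posets on the same $n$-element set are rotation-equivalent iff a single rotation maps one to the other, iff their restrictions to every three-element subset are rotation-equivalent. Every equivalence class has at most $2^n$ members.
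\end{theorem}

Unlike switching classes, rotation classes vary in size. The authors of \cite{PPPS} point out that a class may be much smaller when counted up to isomorphism, and ask for the possible sizes, in particular for the minimum and the maximum. We know of no later work on this problem, and we treat both ways of counting. Write $N(P)$ for the number of posets in the class of $P$, and $I(P)$ for the number of their isomorphism types. Let $M(n)$ be the maximum of $I(P)$ over all $n$-element posets. Logarithms are to base $2$.

\begin{theorem}\label{main}
Let $P$ range over the posets with $n\geq 1$ elements.
\begin{enumerate}
\item $n(n+1)/2\leq N(P)\leq 2^n-1$. Equality holds on the left iff $P$ is rotation-equivalent to a chain, and on the right iff $P$ is rotation-equivalent to an antichain.
\item $I(P)\geq\lfloor n/2\rfloor+1$, with equality iff $P$ is rotation-equivalent to a chain.
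\item $\liminf nM(n)/2^n=1/2$ and $\limsup nM(n)/2^n=1$. Moreover,
\[M(n)=(1+o(1))\,2^{\,n-\lceil\log n\rceil}\]
as $n\to\infty$ outside the intervals $2^k<n<2^k+k$.
\item For every $\varepsilon>0$ and all large $n$, every integer in $[(1/2+\varepsilon)n^2,\,2^{(1-\varepsilon)n}]$ is a value of $N(P)$, and every integer in $[7n^{3/2},\,2^{(1-\varepsilon)n}]$ is a value of $I(P)$.
\end{enumerate}
\end{theorem}

The intervals excluded in (3) are covered by Theorem~\ref{max}, which gives the asymptotics of $M(n)$ for all $n$. Inside them $M(n)/2^{n-k}$ descends towards $1/2$ along the staircase $1,\frac34,\frac58,\frac9{16},\dots$.

In Section~\ref{rot} we show that a rotation is the addition of an integer coboundary. This sharpens Theorem~\ref{old}, proves its criterion directly for posets of any cardinality, and yields (1). It is an integer version of the description of two-graphs \cite{Sei}, and is close in spirit to Pretzel's invariants for reorientations of graphs \cite{Pre}. The main work lies in (2), (3) and (4), which are proved in Sections~\ref{small}, \ref{large} and \ref{between}. Questions similar to (4) have been studied for finite topologies by Ragnarsson and Tenner \cite{RT}, and for independent sets by Kov\'acs and Nagy \cite{KN}.

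\section{Notation}

We write $P+Q$ for the disjoint union and $P\oplus Q$ for the linear sum of two posets, and $\C_n$ and $\AC_n$ for the $n$-element chain and antichain. For subsets, $S<T$ means that $s<t$ for all $s\in S$ and $t\in T$. A poset is \emph{rigid} iff it has no non-trivial automorphism.

For a finite poset $P$, let $a(P)$ be the number of antichains, including the empty one. This is also the number of downsets. Let $b(P)$ be the number of pairs of non-empty antichains $S,T$ with $S<T$. Clearly,
\begin{equation}\label{sum}
a(P\oplus Q)=a(P)+a(Q)-1,\qquad b(P\oplus Q)=b(P)+b(Q)+(a(P)-1)(a(Q)-1).
\end{equation}

\section{Rotations}\label{rot}

\subsection{Rotations as coboundaries}
Let $P$ be a poset on a set $V$, partitioned into a downset $A$, an up-set $C$ with $A<C$, and the rest $B$. The rotation $\Ro_{A,C}$ keeps the order inside each part and puts $C$ below $A$. For $(x,y)$ in $A\times B$ or in $B\times C$, it turns $x<y$ into incomparability, and incomparability into $y<x$. Two posets are \emph{rotation-equivalent} iff a finite sequence of rotations maps one to the other.

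Put $r_P(x,y)=1$ if $x<y$, $r_P(x,y)=-1$ if $x>y$, and $r_P(x,y)=0$ otherwise. For antisymmetric $r:V^2\to\mathbb Z$ and any $f:V\to\mathbb Z$ put
\[\delta r(x,y,z)=r(x,y)+r(y,z)+r(z,x),\qquad r^f(x,y)=r(x,y)+f(x)-f(y).\]
We call $r^f$ a \emph{shift} of $r$; note that $\delta r^f=\delta r$. The function $c_P=\delta r_P$ is the \emph{cocycle} of $P$. Its values $0,1,-1$ correspond to the three classes $\mathcal O_1,\mathcal O_2,\mathcal O_3$ of triples in \cite{PPPS}.

\begin{lemma}\label{poset}
An antisymmetric $r:V^2\to\{0,\pm1\}$ equals $r_P$ for a poset $P$ iff $|\delta r|\leq1$.
\end{lemma}
\begin{proof}
The inequality fails iff there are $x,y,z$ with $r(x,y)=r(y,z)=1$ and $r(x,z)\neq1$.
\end{proof}

\begin{theorem}\label{criterion}
Let $P,Q$ be posets on a set $V$ of any cardinality, and let $p\in V$. The following are equivalent.
\begin{enumerate}
\item $P$ and $Q$ are rotation-equivalent.
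\item $c_P=c_Q$.
\item $c_P(x,y,p)=c_Q(x,y,p)$ for all $x,y\in V$.
\item $r_Q$ is a shift of $r_P$.
\item A single rotation maps $P$ to $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The rotation $\Ro_{A,C}$ is the shift by the function with values $0,1,2$ on $A,B,C$. Hence (1) implies (2), which implies (3). If (3) holds, then $r_Q=r_P^f$ for $f(x)=r_Q(x,p)-r_P(x,p)$.

Assume that $r_Q=r_P^f$. Any two values of $f$ differ by at most $2$, so we may assume that they lie in $\{0,1,2\}$. Let $A,B,C$ be the three level sets. Since $r_P(x,y)\geq f(y)-f(x)-1$, the set $A$ is a downset, $C$ is an up-set, and $A<C$. Thus (4) implies (5), which implies (1).
\end{proof}

Every cocycle satisfies
\begin{equation}\label{cocycle}
c(x,y,z)=c(x,y,p)+c(y,z,p)+c(z,x,p).
\end{equation}
Conversely, every alternating $c:V^3\to\{0,\pm1\}$ satisfying \eqref{cocycle} is the cocycle of a poset: apply Lemma~\ref{poset} to $r(x,y)=c(x,y,p)$. So rotation classes, like two-graphs, are axiomatized by a condition on four points.

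\subsection{Flat sets}
Let $P$ be a non-empty finite poset on $V$ and let $c=c_P$. By $\aut(c)$ we denote the group of permutations of $V$ preserving $c$.

\begin{definition}
A set $F\subseteq V$ is \emph{flat} iff $c$ vanishes on $F^3$.
\end{definition}

Equivalently, $r_P$ is a shift of $0$ on $F$; that is, $F$ is an antichain or a linear sum of two antichains. The bijection below can also be extracted from \cite[Proposition~3.10 and Lemma~3.13]{PPPS}.

\begin{proposition}\label{flat}
The map $Q\mapsto\max Q$ is a bijection from the class of $P$ onto the non-empty flat sets. Hence $N(P)=a(P)+b(P)-1$, and $I(P)$ is the number of orbits of $\aut(c)$ on non-empty flat sets.
\end{proposition}
\begin{proof}
The set $\max Q$ is an antichain of $Q$, so it is flat. Let $F$ be flat and $p\in F$. The function $r(x,y)=c(x,y,p)$ is a shift of $r_P$ which vanishes on $F^2$. Shifting outside $F$, we achieve $\max_{m\in F}r(x,m)=1$ for all $x\notin F$. These two conditions determine the shift $r$ uniquely, and $r_Q$ satisfies them if $\max Q=F$.

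For $m,m'\in F$ we have $r(x,m)-r(x,m')=c(x,m,m')$, so $r(x,m)\in\{0,1\}$. Given $x,y\notin F$, choose $m\in F$ with $r(y,m)=1$. Then $r(x,y)\leq c(x,y,m)\leq 1$. Hence $|r|\leq1$, and $r$ defines a member of the class whose set of maximal elements is $F$.

An isomorphism between two members preserves $c$. Conversely, $\aut(c)$ permutes the members, and the bijection commutes with this action.
\end{proof}

\section{The smallest classes}\label{small}

A class has no flat triple iff it contains a chain. Indeed, a chain has no flat triple. For the converse, take the member with greatest element $p$; two incomparable elements would form a flat triple with $p$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
All sets of size $1$ or $2$ are flat, and all sets are flat iff $c=0$. Apply Proposition~\ref{flat}.
\end{proof}

To count orbits we need an invariant of pairs, which we obtain by averaging the cocycle.

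\begin{proof}[Proof of Theorem~\ref{main}(2)]
The function $D(x,y)=\sum_zc(x,y,z)$ is antisymmetric and invariant under $\aut(c)$, and $|D|<n$. Summing \eqref{cocycle} over $p$ gives $\delta D=nc$.

Fix $p$, put $Y_d=\{y\neq p\mid D(p,y)=d\}$, and let $m$ be the number of non-empty sets $Y_d$. For $y,y'\in Y_d$ we have $D(y,y')=nc(p,y,y')$, so both sides vanish. By \eqref{cocycle}, the set $\{p\}\cup Y_d$ is flat.

If $S\subseteq Y_d$ and $|S|\geq2$, then the orbit of $\{p\}\cup S$ determines $|S|$ and $d$. Indeed, either $D$ vanishes on this set and $d=0$, or $p$ is its only element with non-zero $D$ against all the others. This gives $\sum_{Y_d\neq\emptyset}(|Y_d|-1)=n-1-m$ orbits of flat sets of size at least $3$.

Suppose that $m\leq n-2$. Then some pair of distinct points has $D=0$, and $|D|$ takes at least $\lfloor m/2\rfloor$ non-zero values. Counting one orbit of singletons as well, we get
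\[I(P)\geq1+(1+\lfloor m/2\rfloor)+(n-1-m)\geq\lfloor n/2\rfloor+2.\]
If $m=n-1$, then $|D|$ takes at least $\lfloor n/2\rfloor$ values on pairs of distinct points. So $I(P)\geq\lfloor n/2\rfloor+1$, and the inequality is strict if there is a flat triple.

Finally, the cocycle of $\C_n$ is preserved by the cyclic permutation of the chain. The group it generates has $\lfloor n/2\rfloor+1$ orbits on the sets of size $1$ or $2$.
\end{proof}

\section{The largest classes}\label{large}

A class with many flat sets contains a poset with a huge antichain, and about $\log n$ further points are needed to destroy the symmetries of this antichain. When these points do not quite suffice, a small defect in the antichain is cheaper than one more point. We now make this precise.

\subsection{Defects}
For $s\geq2$ let $\Lambda_s=\AC_{s-1}\oplus\C_1$. A \emph{defect} is one of the posets $\emptyset$, $\Lambda_s$ and $\C_2+\C_2$. For any finite poset $R$ put $\varrho(R)=a(R)/2^{|R|}$ and $\tau(R)=a(R)2^{|R|}$. Thus $\varrho(\emptyset)=\tau(\emptyset)=1$,
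\[\varrho(\Lambda_s)=\tfrac12+2^{-s},\qquad\tau(\Lambda_s)=2^s(2^{s-1}+1),\]
and $\C_2+\C_2$ has the same values as $\Lambda_4$. Throughout this section $k$ is the integer nearest to $\log n$, and
\[\theta=k\,2^{\,n-2^k-k},\qquad d_R=2^k+k+|R|-n.\]
Note that
\begin{equation}\label{theta}
a(R)\,2^{d_R}=k\,\tau(R)/\theta.
\end{equation}

\begin{definition}
A set of downsets of a poset $S$ is a \emph{rigid family} iff no non-trivial automorphism of $S$ maps it onto itself. A defect $R$ is \emph{available} for $n$ iff $d_R\geq0$ and $R+\AC_{d_R}$ has a rigid family of size $k$. Let $\gamma(n)$ be the largest of $1/2$ and the numbers $\varrho(R)$ with $R$ available.
\end{definition}

\begin{theorem}\label{max}
We have $M(n)=(\gamma(n)+o(1))2^{n-k}$ as $n\to\infty$. In particular, suppose that $\theta\to\theta_0\in[0,\infty]$, where $\theta_0$ is none of the numbers $\tau(R)=1,12,40,144,\dots$ for a defect $R$. Then
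\[\frac{M(n)}{2^{n-k}}\longrightarrow
\begin{cases}
1&\text{if }\theta_0<1,\\
\frac12+2^{-s}&\text{if }1<\theta_0<\infty,\text{ with }s\geq2\text{ least such that }\theta_0<\tau(\Lambda_s),\\
\frac12&\text{if }\theta_0=\infty.
\end{cases}\]
\end{theorem}

Since $\theta\to0$ for $n\leq2^k$, and $\theta\to\infty$ for $n\geq2^k+k$, and always $1/2\leq\gamma(n)\leq1$, this implies Theorem~\ref{main}(3).

\subsection{Rigid families}
Rigid families of antichains correspond to asymmetric two-colourings of the edges of complete bipartite graphs, which were studied in \cite{FI,IJK}. The complementation argument below is adapted from that work. Given downsets $(F_h)_{h\in H}$, the \emph{type} of a point $x$ is $\{h\mid x\in F_h\}$. In a rigid family the isolated points have distinct types.

\begin{lemma}\label{families}
Let $R$ be a defect and $S=R+\AC_d$.
\begin{enumerate}
\item $\AC_d$ has a rigid family of size $j$ iff $\AC_j$ has one of size $d$.
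\item If $S$ has a rigid family of size $j$, then so does $R+\AC_{2^j-d}$.
\item If $d$ is large in terms of $R$, then $S$ has a rigid family of every size $j$ with $|S|\leq j\leq a(S)-|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both sides of (1) say that some $d\times j$ zero-one matrix is fixed by no non-trivial pair of a row permutation and a column permutation.

For (2), suppose that the isolated points have distinct types. Then the $F_h$ are distinct and form a rigid family iff there is no non-trivial pair $(\sigma,\pi)\in\aut(R)\times\sym(H)$ such that $\sigma(F_h\cap R)=F_{\pi h}\cap R$ for all $h$, and $\pi$ preserves the set of types of isolated points. This condition is unchanged when we replace that set of types by its complement in $2^H$.

For (3), let $v_1,\dots,v_l$ be the minimal elements. Take $\{v_1\},\{v_1,v_2\},\{v_2,v_3\},\dots,\{v_{l-1},v_l\}$, together with any downsets of size at least $3$. An automorphism preserving this family fixes every $v_i$, and hence is trivial. This gives all sizes from $|S|$ to $a(S)-|S|^2\geq a(S)/2$. The complement of a rigid family in the set of all downsets is rigid, which gives the remaining sizes.
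\end{proof}

\begin{lemma}\label{available}
If a defect $R$ is available, then $\theta\leq\tau(R)$. Conversely, fix $R$ and $0<\varepsilon<1/2$. If $n$ is large and $\varepsilon\leq\theta\leq(1-\varepsilon)\tau(R)$, then $R$ is available. For $R=\emptyset$ the condition $\theta\geq\varepsilon$ is not needed.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{theta}. In the second, \eqref{theta} gives $d_R=\log k+O(1)$ and $a(R)2^{d_R}\geq k/(1-\varepsilon)$, so Lemma~\ref{families}(3) applies.

Now let $\theta<\varepsilon$ and $d=d_\emptyset$, so that $2^d\geq2k$. If $d\leq k$, then $d\leq k\leq2^d-d$. Otherwise $k\leq d\leq2^k-k$. Apply parts (3) and (1) of Lemma~\ref{families}.
\end{proof}

By this lemma, the second statement of Theorem~\ref{max} follows from the first.

\subsection{The lower bound}

\begin{lemma}\label{trivial}
Let $S=R+W$, where $W$ is an antichain, and let $\{F_h\mid h\in H\}$ be a rigid family of $S$ of size $|H|\geq1$. Suppose that each $F_h$ contains more than $s=|H|+|R|$ points of $W$ and omits more than $s$ points of $W$. Extend $S$ to a poset $P$ by maximal elements $h\in H$, where $h$ lies above exactly the points of $F_h$. Then $\aut(c_P)$ is trivial, and so $I(P)\geq a(S)$.
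\end{lemma}
\begin{proof}
Write $r=r_P$ and $c=c_P$, and let $g\in\aut(c)$. Call $x,y$ \emph{close} iff $c(x,y,z)\neq0$ for at most $s$ points $z$. A point of $S$ is close to every $y\in W$. A point $h\in H$ is close to no $y\in W$, since $c(h,y,z)\neq0$ whenever $z\in W$ and $F_h$ contains exactly one of $y,z$. As $W$ contains more than half of all points, $g$ preserves $S$.

For $x,y\in S$ and $z\in W$ we have $c(x,y,z)=r(x,y)$. So $r(x,y)$ is the majority value of $c(x,y,\cdot)$, and $g$ induces an automorphism of $S$. Since $c(x,y,h)=r(x,y)+r(y,h)-r(x,h)$, the difference $r(gx,gh)-r(x,h)$ does not depend on $x\in S$. Both of its terms take exactly the values $0$ and $1$, so it is zero. Thus $g(F_h)=F_{gh}$ for all $h$, and $g$ is trivial.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{max}]
Let $n$ be large, and recall that $2^{k-1/2}<n<2^{k+1/2}$. The construction in Lemma~\ref{families}(3) gives a rigid family of $\AC_{k+1}$ of size $n-k-1$ which includes all three-element sets. Transposing it and applying Lemma~\ref{trivial}, we get $M(n)\geq2^{n-k-1}$.

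For each $\varepsilon>0$ only finitely many defects have $\varrho(R)>1/2+\varepsilon$, so it remains to consider a fixed available $R$. By Lemma~\ref{families}(2), the poset $R+\AC_w$ with $w=n-k-|R|$ has a rigid family of size $k$. The isolated points have distinct types, so each member of the family contains, and omits, at least $w-2^{k-1}\geq n/4$ of them. Lemma~\ref{trivial} gives $M(n)\geq a(R)2^w=\varrho(R)2^{n-k}$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{max}]
Suppose that for some $\varepsilon>0$ and infinitely many $n$ there is a poset $P$ on an $n$-element set $V$ with
\begin{equation}\label{assume}
I(P)\geq(\gamma(n)+\varepsilon)2^{n-k}\geq(\tfrac12+\varepsilon)2^{n-k}\geq2^n/(3n).
\end{equation}
Let $n$ be large and $c=c_P$.

\emph{Step 1: a sparse member of the class.}
If there are $t$ disjoint non-flat triples, then $N(P)\leq(7/8)^t2^n$. Removing a maximal collection of such triples therefore leaves a flat set $W_0$ whose complement $X$ has size $O(\log n)$. Removing one more point if necessary, we may assume that $|W_0|$ is odd.

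Take a shift $r$ of $r_P$ which vanishes on $W_0^2$. For $x\in X$, the function $r(\cdot,x)$ takes at most two values on $W_0$. Shifting on $X$, we make its majority value $0$. Now for any $x,y\in V$ there is $w\in W_0$ with $r(w,x)=r(w,y)=0$, whence $r(x,y)=c(x,y,w)$. So $r=r_Q$ for a member $Q$ of the class.

A flat set which is not an antichain of $Q$ contains some $x\in X$ comparable to all of its points in $W_0$. Hence there are at most $|X|2^{|X|}2^{n/2}=o(2^n/n)$ such sets.

\emph{Step 2: the defect.}
Let $H\subseteq X$ be the set of points comparable in $Q$ to more than $\log^2n$ others. Only $o(2^n/n)$ antichains meet $H$. Write $Q\setminus H=S=R+W$, where $W$ is the set of isolated points of $S$. Every comparable pair meets $X$, so $|R|=O(\log^3n)$.

No point of $H$ is above one point of $W$ and below another. So the relations to $H$ divide $W$ into at most $2^{|H|}$ non-empty classes, of sizes $m_1,m_2,\dots$. The group $\Gamma$ of all permutations within these classes lies in $\aut(c)$. On the antichains of $S$ it has
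\[a(R)\prod_i(m_i+1)=\varrho(R)\,\lambda\,2^{n-|H|}\]
orbits, where
\[\lambda=\prod_i\frac{m_i+1}{2^{m_i}}\leq\Bigl(\frac34\Bigr)^e,\qquad e=\sum_i(m_i-1)\geq|W|-2^{|H|}.\]
Consequently,
\begin{equation}\label{upper}
I(P)\leq\varrho(R)\,\lambda\,2^{n-|H|}+o(2^{n-k}).
\end{equation}
If $|H|<k$, then $e\geq n/4$, contradicting \eqref{assume}. The case $|H|>k$ contradicts \eqref{assume} directly. So $|H|=k$ and $\varrho(R)\lambda>1/2+\varepsilon/2$.

Posets with this many antichains are well understood (cf.\ \cite{Sta}), and the argument we need is short. Consider a triangle, a path with three edges, a path with two edges together with a disjoint edge, and three disjoint edges. The proportions of independent vertex sets in these graphs are $\frac12,\frac12,\frac{15}{32},\frac{27}{64}$. So none of them is a subgraph of the comparability graph of $R$. Having no isolated vertices, that graph is empty, a star, or two disjoint edges. Reversing the order of $Q$ does not change $I(Q)$, so we may assume that $R$ is a defect. Its size is bounded in terms of $\varepsilon$, so we may take it to be independent of $n$. Moreover, either $e=0$ or
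\begin{equation}\label{cases}
(R,e)\in\{(\emptyset,1),\ (\emptyset,2),\ (\Lambda_2,1)\}.
\end{equation}

If $\theta\leq1/2$, then $\gamma(n)=1$ by Lemma~\ref{available}, and \eqref{upper} contradicts \eqref{assume}. Thus $\theta>1/2$, and $d_R\leq\log k+O(1)$ by \eqref{theta}.

\emph{Step 3: moving $H$ to the top.}
Shift $r$ on $H$ so that $r(w,h)\in\{0,1\}$ for all $w\in W$ and $h\in H$. Call $\{h\mid r(w,h)=1\}$ the type of $w\in W$. The classes of Step~2 are the sets of points of equal type. The number of subsets of $H$ which are \emph{missing}, that is, do not occur as types, is
\[2^k-(|W|-e)=d_R+e=O(\log k).\]
In particular, for $h\neq h'$ the pair $(r(w,h),r(w,h'))$ takes all four values. For $x\in R$ we have
\[c(w,h,h')=r(h,h')+r(w,h)-r(w,h'),\qquad c(w,x,h)=r(x,h)-r(w,h).\]
As $|c|\leq1$, this forces $r(h,h')=0$ and $r(x,h)\in\{0,1\}$. So $r$ now defines a member $Q'$ of the class, which consists of $S$ and of maximal elements $h\in H$, each above a downset $F_h$ of $S$.

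\emph{Step 4: symmetries.}
Call $(\sigma,\pi)\in\aut(R)\times\sym(H)$ a \emph{symmetry} iff $\sigma(F_h\cap R)=F_{\pi h}\cap R$ for all $h$, and $\pi$ preserves the multiplicities of the types. A symmetry extends to an automorphism $g$ of $Q'$, which permutes the $\Gamma$-orbits of antichains of $S$.

We claim that $\pi$ is trivial in every symmetry. Otherwise $\pi$ moves at least $2^{k-1}$ subsets of $H$, so $g$ moves at least $n/3$ points whose type has multiplicity one. If $g$ fixes the $\Gamma$-orbit of an antichain, then the antichain meets these points in a $g$-invariant set. Hence $g$ fixes at most $2^{5n/6}$ orbits. It follows that $I(P)\leq(1/2+o(1))2^{n-k}$, a contradiction.

Suppose first that $e=0$. A symmetry $(\sigma,\mathrm{id})$ with $\sigma$ non-trivial is impossible as well. Indeed, if $R=\Lambda_s$, then $s\geq3$ and two minimal elements of $R$ lie in the same sets $F_h$. Their transposition has $3\cdot2^{s-3}+1\leq2^{s-1}$ orbits on the antichains of $R$. If $R=\C_2+\C_2$, then $\sigma$ has $6$ orbits on them. In both cases we again get $I(P)\leq(1/2+o(1))2^{n-k}$. So the $F_h$ form a rigid family of size $k$. By Lemma~\ref{families}(2), $R$ is available, and \eqref{upper} contradicts \eqref{assume}.

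Finally, suppose that \eqref{cases} holds. No transposition of $H$ gives a symmetry. Hence $h$ is determined by $F_h\cap R$ together with its membership in the $d_R+e$ missing types and in the at most $e$ repeated types. Thus $k\leq a(R)2^{d_R+2e}$, that is, $\theta\leq4^e\tau(R)$. In the first case of \eqref{cases} we get $\theta\leq4$, so $\Lambda_2$ is available by Lemma~\ref{available}, and $\varrho(R)\lambda\leq3/4\leq\gamma(n)$. In the other two cases $\theta\leq48$, so $\Lambda_4$ is available, and $\varrho(R)\lambda\leq9/16\leq\gamma(n)$. Once more \eqref{upper} contradicts \eqref{assume}.
\end{proof}

\section{The sizes in between}\label{between}

\subsection{Two constructions}
By \eqref{sum} and Proposition~\ref{flat},
\begin{equation}\label{Nsum}
N(P\oplus G)=a(P)a(G)+b(P)+b(G)-1.
\end{equation}
We shall choose $P$ so that this number is approximately right, and correct it with $G$. Our first construction uses the operations of doubling $a$ and adding one to it, as in \cite{RT}, but it also keeps track of $b$.

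\begin{lemma}\label{Z}
Fix an integer $K\geq8$. For all integers $A\geq3$ and $B$ with $4A\leq B\leq KA$ there is a rigid poset $Z$ with a greatest element such that
\[a(Z)=A,\qquad b(Z)=B+O_K(1),\qquad|Z|\leq7\log A+O_K(1).\]
\end{lemma}
\begin{proof}
Adding an isolated point changes $(a,b)$ to $(2a,b)$. Adding a greatest element changes it to $(a+1,b+a-1)$. We run these operations backwards from $(A,B)$ in rounds, for as long as $a$ exceeds a large constant depending on $K$.

A round starts with $4a\leq b\leq Ka$. Apply the step $(a,b)\mapsto(a-1,b-a+2)$ until $b<4a$. Each step decreases $b-4a$ by $a-6$, so this takes between $1$ and $K-3$ steps, and afterwards $b\geq3a$. If $a$ is odd, apply the step once more. Now $a$ is even and $2a\leq b<4a$. Halve $a$. The round ends with $4a\leq b<8a$, so every round except the first has at most $7$ operations. There are at most $\log A$ rounds.

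We stop at a bounded pair $(a,b)$ with $a\geq3$. Start with the chain $\C_{a-1}$ and perform the operations forwards. The initial error $O_K(1)$ in $b$ never changes. An isolated point is only ever added to a poset with a greatest element and at least two points, so rigidity is preserved.
\end{proof}

\begin{lemma}\label{G}
There is an absolute constant $C\geq1$ with the following property. For all integers $L\geq1$ and $\ell\geq CL$ there are integers $\omega=\ell+O(L)$ and $\beta=\binom{\omega-1}2-O(L)$ such that, for all integers $i,j\in[-L,L]$, some rigid poset $G$ has
\[|G|=\ell+i,\qquad a(G)=\omega,\qquad b(G)=\beta+j.\]
Moreover, $G=G'\oplus\C_s$ with $s\geq4$ and $s=\ell-O(L)$.
\end{lemma}
\begin{proof}
We use four rigid blocks: $\C_1+\C_3$, the four-element zigzag, $(\C_1+\C_2)\oplus\C_2$, and $\C_7$. All have $a=8$. Their pairs $(\text{size},b)$ are $(4,3)$, $(4,5)$, $(5,12)$ and $(7,21)$. The differences $(0,2)$, $(1,9)$, $(3,18)$ generate $\mathbb Z^2$.

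Consider a linear sum of a fixed number of blocks and a fixed chain. By \eqref{sum}, its value of $a$ is fixed, and its value of $b$ is a constant plus the sum of the values of the blocks. Hence there is an absolute integer $C_0\geq1$ such that $(\text{size},b)$ can be changed by $(i,j)$ by altering each of the four multiplicities by at most $C_0L$ while keeping their sum. Start with $C_0L$ copies of each block, followed by a chain with $\ell-20C_0L$ elements, and put $C=24C_0$. The estimates for $\omega$ and $\beta$ follow from \eqref{sum}.
\end{proof}

\subsection{Labelled classes}

\begin{theorem}\label{spectrum}
Let $0<\varepsilon<1$ and let $n$ be large. For every integer $T\in[(1/2+\varepsilon)n^2,\,2^{(1-\varepsilon)n}]$ there is a rigid $n$-element poset of the form $P'\oplus\C_s$ with $s\geq4$ and $N(P'\oplus\C_s)=T$. If $T\leq2^{\sqrt n}$, then we can take $s=n-o(n)$.
\end{theorem}
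\begin{proof}
Suppose first that $T\leq2^{\sqrt n}$. Take $\omega,\beta$ from Lemma~\ref{G} for $\ell=n$ and $L=\lceil n^{2/3}\rceil$. Put
\[A=\Bigl\lfloor\frac{T+1-\beta}{\omega+4}\Bigr\rfloor,\qquad B=T+1-\beta-\omega A.\]
Then $A\geq\varepsilon n/2$ and $4A\leq B<4A+\omega+4\leq(4+4/\varepsilon)A$. Take $Z$ from Lemma~\ref{Z}, and $G$ from Lemma~\ref{G} with $i=-|Z|$ and $j=B-b(Z)$. A linear sum of finite rigid posets is rigid, so by \eqref{Nsum} the poset $Z\oplus G$ is as required.

Now let $T>2^{\sqrt n}$. Fix an integer $t\geq400C/\varepsilon$ and put
\[q=2^t,\qquad m=\Bigl\lfloor\frac{\log T}{t+44}\Bigr\rfloor,\qquad\kappa=\lceil4m/q\rceil+1.\]
Note that $m=\Omega(\sqrt n)$ and $8m\leq2q\kappa\leq9m$. We shall encode most digits of $T$ in a bijection between two small sets.

\emph{The construction.}
The poset $P$ has six parts, and no comparabilities except those listed.
\begin{itemize}
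\item $Z$ is a poset from Lemma~\ref{Z}, to be chosen later. Write $A=a(Z)$.
\item $W$ consists of $tm$ minimal elements.
\item $H$ consists of $m$ maximal elements, which lie above the $m$ members of a rigid family of $W$. Such a family exists by Lemma~\ref{families}(1) and (3).
\item $Y$ is a chain of $2q$ elements, all above $Z\cup W$.
\item $U$ consists of $2q\kappa$ minimal elements. Each label $p\in\{0,\dots,2q-1\}$ is given to $\kappa$ of them. An element with label $p$ is below exactly the top $p$ elements of $Y$.
\item $X$ consists of $2q\kappa$ maximal elements. For $1\leq j<m$, two of them, $x_j$ and $x_j'$, are each above $Z$ and above $tj$ elements of $W$. Each of the others is above one element of $W$. All these subsets of $W$ are distinct. In addition, each $x\in X$ is above $\mu(x)$, where $\mu:X\to U$ is a bijection to be chosen later.
\end{itemize}
Let $p_j$ and $p_j'$ be the labels of $\mu(x_j)$ and $\mu(x_j')$.

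The poset $P$ is rigid. Indeed, the top of $Y$ is the only element of maximal height. Passing repeatedly to the greatest non-minimal element below, we see that an automorphism fixes each element of $Y$ and the top of $Z$. So it fixes $Z$ pointwise, and it preserves $W$, the set of the other points below all of $Y$. It preserves $U$, the set of the remaining minimal elements which are not maximal, and hence also $X$ and $H$. By the choice of $H$ it fixes $W$ pointwise, and therefore also $H$, $X$ and $U$.

We have $|P\setminus Z|<(t+20)m$. Put $\ell=n-|P\setminus Z|$ and $L=400m$. Then $\ell\geq\varepsilon n\geq CL$. Take $\omega=O(n)$ and $\beta=O(n^2)$ from Lemma~\ref{G}.

\emph{Counting flat sets.}
The number $\omega a(P)+b(P)$ counts the flat sets of $P$, with weight $\omega$ for antichains and weight $1$ for the others. We distinguish four kinds.
\begin{enumerate}
\item The flat subsets of $Z$ have total weight $\omega A+b(Z)$.
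\item The antichains meeting both $X$ and $Y$ avoid $Z\cup W$. Their weight is at most $\omega2^{20m}$ and does not depend on $Z$.
\item Consider a flat set which is not an antichain and meets $X$, $Y$ and $U$. Its points in $X\cup Y$ lie in the upper level, and its points in $U$ in the lower level. So the upper level is a pair $\{x,y\}$ with $x\in X$, $y\in Y$ and $\mu(x)<y$. The lower level consists of $\mu(x)$ and any antichain of $Z\cup W$ below $x$. These sets contribute $A\sum_j(p_j+p_j')q^j$, plus a term $O(m)$ which does not depend on $Z$.
\item Every other flat set avoids $X$, or meets $X$ and avoids $Y$, or is a non-antichain which meets $X$ and $Y$ and avoids $U$. In each case the total weight does not depend on $\mu$; in the second case this is seen by permuting $U$. All points of $Z$ have the same relations to the outside. Hence such a set meets $Z$ in an antichain, and if this antichain is non-empty, then it can be replaced by any other non-empty antichain of $Z$. The weight is therefore $\alpha_0+\alpha_1(A-1)$, where $0\leq\alpha_0,\alpha_1\leq\omega2^{(t+20)m}$ depend on neither $Z$ nor $\mu$.
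\end{enumerate}
Writing $d_j=p_j+p_j'-q$, we obtain
\begin{equation}\label{count}
\omega a(P)+b(P)+\beta-1=\alpha A+\alpha'+A\sum_{j=1}^{m-1}d_jq^j+E(\mu)+b(Z).
\end{equation}
Here the integers $\alpha,\alpha'$ depend on neither $Z$ nor $\mu$, the integer $E(\mu)$ does not depend on $Z$, and
\[2^{tm}\leq\alpha\leq2^{(t+21)m},\qquad|\alpha'|\leq2^{(t+21)m},\qquad0\leq E(\mu)\leq2^{21m}.\]

\emph{Choosing the parameters.}
Let $A=\lfloor(T-\alpha')/(\alpha+5)\rfloor$. As $2^{(t+44)m}\leq T\leq2^{(t+45)m}$, we have $2^{22m}\leq A\leq2^{46m}$. The remainder of this division is less than $\alpha+5\leq Aq^m$. So we can write
\[T=(\alpha+5)A+\alpha'+A\sum_{j=1}^{m-1}d_jq^j+\rho,\qquad0\leq d_j<q,\quad0\leq\rho<qA.\]

We choose $\mu$ greedily so that $p_j+p_j'=q+d_j$ for these digits. Call a label exhausted once it has been used at least $\kappa-1$ times. Fewer than $2m/(\kappa-1)\leq q/2$ labels are ever exhausted. There are more than $q$ ordered pairs of labels with sum $q+d_j$, so one of them avoids the exhausted labels. We use it for $x_j,x_j'$, and at the end we extend $\mu$ arbitrarily.

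Now $B=5A+\rho-E(\mu)$ lies between $4A$ and $(q+5)A$. Lemma~\ref{Z} gives $Z$ with $a(Z)=A$, $b(Z)=B+O(1)$ and $|Z|\leq322m+O(1)\leq L$. Lemma~\ref{G} gives $G$ with $|G|=\ell-|Z|$, $a(G)=\omega$ and $b(G)=\beta+B-b(Z)$. Then $P\oplus G$ is rigid and has $n$ elements, and $N(P\oplus G)=T$ by \eqref{Nsum} and \eqref{count}.
\end{proof}

\subsection{Classes up to isomorphism}
The cocycle of a rigid poset may have automorphisms, as the chain shows. The next lemma lets us control them.

\begin{lemma}\label{twins}
Let $P'$ be a finite rigid poset, possibly empty. Let $m_1,\dots,m_l$ be positive integers with sum $s$, where $l\geq3$ and $m_l$ is larger than all the others. Then
\[I(P'\oplus\AC_{m_1}\oplus\dots\oplus\AC_{m_l})=N(P'\oplus\C_s)-\sum_i\binom{m_i}2.\]
\end{lemma}
\begin{proof}
Let $Q$ be the poset on the left and $c=c_Q$. Call distinct points $x,y$ \emph{twins} iff $c(x,y,z)=0$ for all $z$. Two points of the same $\AC_{m_i}$ are twins. Points of different summands are not, since they form a chain with a point of a third summand. Twins in $P'$ would be incomparable, as we see by taking $z\notin P'$. They would then have the same relations to all other points, contradicting rigidity.

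So $\aut(c)$ preserves the largest class of twins, which is $\max Q$. By Proposition~\ref{flat}, $\aut(c)=\aut(Q)=\prod_i\sym(m_i)$. A flat set meets at most two summands, and if it meets two, then it meets both in antichains. The number of orbits of flat sets not contained in $P'$ is therefore $s\,a(P')+\sum_{i<j}m_im_j$. In $P'\oplus\C_s$ the number of flat sets not contained in $P'$ is $s\,a(P')+\binom s2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
The statement on $N$ is Theorem~\ref{spectrum}. Applying that theorem with a smaller $\varepsilon$, and Lemma~\ref{twins} with the sizes $1,\dots,1,2$, we see that $I$ takes all integer values in $[0.6n^2,\,2^{(1-\varepsilon)n}]$.

For large $s$, every integer $\Delta$ with $3\leq\Delta\leq s^2/2-6s^{3/2}$ is a sum $\sum_i\binom{m_i}2$ as in Lemma~\ref{twins}. Indeed, take $m_l$ maximal with $\binom{m_l}2\leq\Delta$, so that $3\leq m_l\leq s-6\sqrt s+1$. The remainder is less than $m_l$. By Gauss's theorem every non-negative integer is a sum of three triangular numbers, so the remainder is accounted for by three parts, each smaller than $m_l$ and at most $1+\sqrt{2s}$. The four parts have sum at most $s$, and we fill up with parts equal to $1$.

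Taking $P'=\emptyset$, for which $N(\C_n)=n(n+1)/2$, we get all integers in $[7n^{3/2},\,n^2/2]$. Taking the poset of Theorem~\ref{spectrum} for $T=\lceil3n^2/4\rceil$, for which $s=n-o(n)$, we get all integers in $[n^2/2,\,0.6n^2]$.
\end{proof}

By Theorem~\ref{main}(1), the constant $1/2$ in the range for $N$ cannot be lowered, and the exponent $(1-\varepsilon)n$ cannot be replaced by $n$. We have not determined the exact value of $M(n)$, nor the complete list of sizes outside the intervals of Theorem~\ref{main}(4).

\begin{problem}
Is the order $n^{3/2}$ in Theorem~\ref{main}(4) best possible?
\end{problem}

\end{document}
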